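# Optimal Time–Space–Entropy Trade-offs for Predecessor Search

Claude

*Autonomous unpublished manuscript*

## Abstract

Bose, Fagerberg, Howat and Morin studied predecessor queries drawn from a distribution of entropy $H$ on a universe of size $U$. For $n$ keys they obtained expected time $O(\log H)$ in space $O(n+2^{\log^\varepsilon U})$, and $O(\sqrt H)$ in linear space. They asked for $O(\log H)$ time in linear space, and for lower bounds.

We determine the optimal expected time, up to constant factors, for every number of keys, key length, word size, space bound and entropy. With $S$ words, the optimum grows linearly in $H$ up to $H=\log S$ and then decreases. This improves each of their entropy bounds and shows that $O(\log H)$ time in linear space is impossible.

We also find the optimal trade-off in terms of the entropy of the answer, and the smallest probability at which a query can be guaranteed constant time. As a consequence, constant-time monotone minimal perfect hashing needs $\Omega(\log\log U)$ bits per key, already in polynomial universes.

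## 1. Introduction

### 1.1 Setting

Logarithms are binary, and $\lg x=\log(x+2)$. Keys have $\ell$ bits, so $U=2^\ell$. Words have $w\ge\ell$ bits.

We store a static set $Y$ of at most $n$ keys in $O(S)$ words, where $S=2^s$ is a power of two and $2\le n\le S\le 2^\ell$. A query $x$ asks for $\operatorname{pred}_Y(x)=\max\{y\in Y:y\le x\}$. We assume $0\in Y$. This is harmless, since we can replace the minimum by $0$ and store its true value separately.

Queries come from a distribution $D=(p_x)$ that is given to the preprocessing algorithm. For $X\sim D$, the *input entropy* is $H(X)$ and the *output entropy* is $H(\operatorname{pred}_Y(X))$.

Upper bounds are for the word RAM. Lower bounds are for the cell-probe model, where a query costs one plus its number of probes. The query algorithm may depend on all numerical parameters, including the entropy. Any other information about $Y$ and $D$, and any stored random seed, counts towards the space. The lower bounds allow randomization, with error probability $1/3$ on each query.

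### 1.2 Previous results

Pătraşcu and Thorup [PT06, PT07] settled the worst case. With $a=\lg(S/n)+\lg w$, the optimal time is $\Theta(T(n,\ell,w,S))$, where

$$
T(n,\ell,w,S)=1+\min\left\{
\frac{\lg n}{\lg w},\;
\lg\frac{\ell-\log n}{a},\;
\frac{\lg\frac\ell a}{\lg\left(\frac a{\lg n}\lg\frac\ell a\right)},\;
\frac{\lg\frac\ell a}{\lg\left(\lg\frac\ell a\big/\lg\frac{\lg n}a\right)}
\right\}. \tag{1}
$$

We write $T_L=T(n,L,w,S)$ for real $L\ge s$, and $T=T_\ell$.

To my knowledge, the best entropy bounds remain those of Bose, Fagerberg, Howat and Morin [BFHM], shown in the table below. See [NR20] for a survey of predecessor search. Bose et al. left three questions:

1. Is $O(\log H)$ time possible in linear space?
2. Is a faster bound, such as $O(\log H/\log\log U)$, possible?
3. What lower bounds hold in terms of input or output entropy?

### 1.3 New results

**Theorem 1 (input entropy).** Let $0\le H\le\ell$. In the worst case over sets and over distributions of entropy exactly $H$, the optimal expected query time with $O(S)$ words is $\Theta(\Phi(H))$, where

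$$
\Phi(H)=\begin{cases}1+\dfrac Hs\,T & \text{if } H\le s,\\[2mm] T_{\ell-(H-s)} & \text{if } H> s.\end{cases}
$$

The distribution need not be known. A single self-adjusting structure of $O(S)$ words serves every fixed sequence of $N\ge S$ queries with empirical entropy $H$ in expected total time $O(N\Phi(H))$. For independent queries, the lower bound holds even if the memory can be rewritten for free between queries.

So the first $\log S$ bits of entropy raise the cost linearly, and each further bit effectively shortens the keys by one bit. Some simplified consequences follow.

| Space | Time in [BFHM] | Time from Theorem 1 |
|---|---|---|
| $O(n+U^\varepsilon)$ | $O(\lg(H/\varepsilon))$ | $O(1+\min\{1,H/(\varepsilon\ell)\}\lg\ell)$ |
| $O(n+2^{\ell^\varepsilon})$ | $O(\varepsilon^{-1}\lg H)$ | $O(1+\min\{1,H/\ell^\varepsilon\}\lg\ell)$ |
| $O(n)$ | $O(1+\sqrt H)$ | $O\big(1+\min\{H,\lg n\}/\sqrt{\lg n\lg\lg n}\big)$ |

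In each row the new bound is never asymptotically worse, and it is constant for an unbounded range of $H$. In each row the time is also $O(\lg(\ell-H))$.

For the output entropy, put $\sigma=s+\lg w$ and

$$
\varphi(h)=1+\min\left\{\frac h{\lg w},\;\frac{\lg(\ell/\sigma)}{\lg\left(\frac\sigma h\lg\frac\ell\sigma\right)}\right\}.
$$

**Theorem 2 (output entropy).** Let $1\le H\le\log n$. In the worst case over instances of output entropy at most $H$, the optimal expected query time with $O(S)$ words is
$$\Theta\!\left(\varphi(H)+\frac Hs\,T\right).$$

Bose et al. also bound the time of an individual query $x$. They obtain $O(\varepsilon^{-1}\lg\lg(1/p_x))$ in space $O(n+2^{\ell^\varepsilon})$, and $O(\sqrt{\lg(1/p_x)})$ in linear space. These bounds are constant only when $p_x=\Omega(1)$. We find the true threshold. Put
$$\Lambda=(\ell-\log n)/a,\qquad v=\lg\Lambda .$$

**Theorem 3 (individual queries).**

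(a) With $O(S)$ words, every query with $p_x\ge v/(Sw)$ can be answered in worst-case time $O(1)$, and every other query in time $O(T)$.

(b) Let $m\ge1$ be an integer and $b=\lceil Sw/m\rceil$. Suppose a scheme with $O(S)$ words always has expected cost at most $t$ on each query with $p_x\ge1/m$. Then
$$
t=\Omega\left(\min\left\{\frac{\lg n}{\lg w},\;\frac{v}{b+\lg v+\lg(a/\lg n)}\right\}\right).
$$

(c) Along any sequence of parameters with $T\to\infty$, constant time for all queries of probability at least $p$ is achievable in $O(S)$ words if and only if $p=\Omega(v/(Sw))$.

Theorems 1 and 2 answer the third question of Bose et al. The next corollary answers the other two.

**Corollary 4.**

(a) Let $g\ge1$ be nondecreasing, with $g(h)/h$ nonincreasing. Expected time $O(g(H))$ for all distributions is achievable in $O(S)$ words if and only if $T=O(g(s))$. In particular, $O(1+\lg H/\lg\lg U)$ is achievable only when $T=O(1)$.

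(b) In linear space, and also in polynomial space, the best time bound depending only on $H$ is $\Theta(1+\sqrt{H/\lg H})$.

(c) Let $\ell=w$. Time $O(\lg H)$ in space $O(n+F(w))$ is achievable for all $n$ if and only if $\lg F(w)=w^{\Omega(1)}$.

A *monotone minimal perfect hash function* (MMPHF) maps each element of a set of $m$ keys to its rank, and is arbitrary elsewhere. Belazzougui, Boldi, Pagh and Vigna [BBPV09] achieve $O(m\log w)$ bits with constant time, or $O(m\log\log w)$ bits with time $O(\log w)$. The latter space bound is optimal when time is unrestricted [AFK23, Kos24]. We show that the former is optimal for constant time.

**Corollary 5.** Fix $\varepsilon>0$ and let $w^3\le m\le2^{(1-\varepsilon)w}$. Suppose an MMPHF for sets of $m$ keys of $w$ bits uses $bm$ bits, where $b\ge1$, and has worst-case query cost $t$. Then
$$t=\Omega\left(\min\left\{\frac{\lg m}{\lg w},\;\frac{\lg w}{b+\lg\lg w}\right\}\right).$$
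In particular, if $m=w^{\omega(1)}$, constant time requires $\Omega(m\log w)$ bits.

The main step in all our lower bounds is Lemma 9. It shows that a structure that can be tuned to any list of about $Sw$ queries can be converted into one that handles all queries. Worst-case hardness is therefore already present at entropy $O(\log S)$.

## 2. Tools

**Fact 6 (Pătraşcu and Thorup).** Let $\log n\le\ell\le w$ and $n\le S\le2^{O(w)}$.

(a) There is a word-RAM structure of $O(S)$ words with deterministic worst-case query time $O(T(n,\ell,w,S))$ [PT06].

(b) Every cell-probe scheme with $S$ cells and a bounded-error randomized query algorithm has cost $\Omega(T(n,\ell,w,S))$ [PT07].

(c) Suppose Alice holds $x$ and Bob holds $Y$. In each round Alice sends $\log S$ bits and Bob replies with $w$ bits. If $S\ge n^2$, every bounded-error $r$-round protocol in which Alice learns the predecessor has $r+1=\Omega(T(n,\ell,w,S))$ [PT06, §1.3].

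These lower bounds are proved for finding the colour of the predecessor, which reduces to our problem by one hash-table lookup. Spaces between $2^w$ and $2^{O(w)}$ are covered by enlarging the cells by a constant factor.

We use two properties of formula (1).

**(P1)** Its value changes by at most a constant factor if $\lg n$, $\lg w$, $a$ and $\ell$ change by constant factors, and $\ell-\log n$ changes by a constant factor or by an additive $O(a)$.

**(P2)** $T_L$ is nondecreasing in $L$. Also $T_{s+c\delta}\le(1+\log c)\,T_{s+\delta}$ for $c\ge1$ and $\delta>0$.

Property (P1) follows from $\lg(cy)\le(1+\log c)\lg y$ for $c\ge1$. Monotonicity in (P2) holds because $y/\lg(\kappa y)$ is nondecreasing in $y$ for each $\kappa>0$. When $\delta$ is multiplied by $c$, both $L$ and $L-\log n$ grow by a factor of at most $c$, and no denominator in (1) decreases. This gives the inequality in (P2).

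We use static perfect hash tables with linear space and constant lookup time [FKS84]. In particular, a table mapping each key to its successor lets us *verify* a proposed predecessor in constant time. When convenient, we pad a set with dummy keys that point to their true predecessors.

The following doubling argument is standard; a version appears in [BFHM].

**Lemma 7.** Let $P_1,\dots,P_J$ be procedures that either answer a query correctly or report failure. Suppose $P_j$ takes time $O(f(j))$, where $f\ge1$ is nondecreasing, and succeeds on $x$ whenever $j\ge j(x)$. Then they can be combined into one procedure that takes time $O(f(\min\{j(x),J\}))$ and succeeds whenever $j(x)\le J$.

*Proof.* Keep the largest index in each nonempty class $\{j:2^i\le f(j)<2^{i+1}\}$. Run the kept procedures in increasing order until one succeeds. The costs grow geometrically, and we never pass the class of $\min\{j(x),J\}$. ∎

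## 3. Upper bounds

If $n\le w^4$, then $T=O(1)$ and Fact 6(a) gives all our upper bounds. So assume $n>w^4$.

Let $Y'$ contain every $w^2$-th key of $Y$, starting with $0$. Then $|Y'|\le n':=\lceil n/w^2\rceil$. Store each of the resulting groups of at most $w^2$ consecutive keys in its own linear-space structure. By the first branch of (1), we can then compute $\operatorname{pred}_Y(x)$ from $\operatorname{pred}_{Y'}(x)$ in constant time.

Call a length $L$ *decisive* for $x$ if $L=\ell$, or if no key of $Y'$ has the same $L$-bit prefix as $x$. Every length above a decisive length is decisive. A decisive prefix determines $\operatorname{pred}_{Y'}(x)$.

### 3.1 Input entropy

The next structure tries longer and longer prefixes, in the spirit of the long-distance search of Belazzougui, Boldi and Vigna [BBV12].

**Lemma 8.** There is a static structure of $O(S)$ words, independent of $D$, with worst-case time $O(T)$. Its expected time is $O(T_{s+\ell-H})$ under every distribution of entropy $H$.

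*Proof.* For each integer $L\in[s,\ell]$, build the structure of Fact 6(a) on the $L$-bit prefixes of $Y'$, with space parameter $S'=\lceil S/w^2\rceil$. With each prefix, store the largest key of $Y'$ that has it. The total space is $O(wS')=O(S)$.

We have $\lg n'=\Theta(\lg n)$, $S'/n'=\Theta(S/n)$ and $\log n-\log n'=O(a)$. By (P1), level $L$ has query time $O(T_L)$.

A search at level $L$ reveals whether $L$ is decisive for $x$. If so, it yields $\operatorname{pred}_{Y'}(x)$. By Lemma 7, the query takes time $O(T_{L(x)})$, where $L(x)$ is the least decisive length that is at least $s$. This is always $O(T)$.

Let $\delta\ge1$ be an integer and let $q=\Pr[L(X)>s+\delta]$. At most $n2^{\ell-s-\delta}\le2^{\ell-\delta}$ queries have $L(x)>s+\delta$. Hence
$$H\le1+q(\ell-\delta)+(1-q)\ell,$$
so $q\le(\ell-H+1)/\delta$.

Put $\delta_0=\lceil\ell-H\rceil+1$. Then $\Pr[L(X)>s+2^j\delta_0]\le2^{-j}$ for all $j\ge0$. By (P2) and (P1),

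$$
\mathbb E\,T_{L(X)}\le T_{s+\delta_0}+\sum_{j\ge0}2^{-j}\,T_{s+2^{j+1}\delta_0}
\le T_{s+\delta_0}\Big(1+\sum_{j\ge0}\frac{j+2}{2^j}\Big)=O(T_{s+\ell-H}).\qquad∎
$$

**Upper bound of Theorem 1, known distribution.** As in [BFHM], we first consult a table of frequent queries. It stores the answers to the at most $S$ queries with $p_x\ge1/S$. On a miss, we use Lemma 8.

Markov's inequality applied to $\log(1/p_X)$ bounds the miss probability by $H/s$. The expected time is therefore both $O(1+(H/s)T)$ and $O(T_{s+\ell-H})$. ∎

**Upper bound of Theorem 1, unknown distribution.** Replace the table by a cache of $S$ slots, addressed by a universal hash function with collision probability at most $2/S$. Each slot holds the last query hashed to it, together with its answer. Lemma 8, applied to the empirical distribution, gives total time $O(NT_{s+\ell-H})$.

For the other bound, define the *gap* at time $i$ as $i$ minus the time of the previous occurrence of the same query. If there is no previous occurrence, the gap is $i$.

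The gaps of a query occurring $N_x$ times sum to at most $N$. By concavity, their logarithms sum to at most $N_x\log(N/N_x)$. So the logarithms of all gaps sum to at most $NH$, and at most $2NH/s$ gaps exceed $\sqrt S$.

Among the remaining times, at most $\sqrt S$ are first occurrences. Each of the others is a miss with probability at most $2/\sqrt S$. As $N\ge S$, the expected number of misses is at most $2NH/s+3N/\sqrt S$. Each miss costs $O(T)$, and $T=O(s)$. The expected total time is thus $O(N+N(H/s)T)$. ∎

### 3.2 Output entropy

We first note that

$$
T(2^h,\ell,w,S')=\Theta(\varphi(h))\qquad\text{for }1\le h\le s/2\text{ and }S^{3/4}\le S'\le S. \tag{2}
$$

Indeed, here the parameter $a$ is $\Theta(\sigma)$, and $\ell-h\ge\ell/2$. The first and third branches of (1) give $\varphi$. Since $\sigma/h\ge1$, the other two branches are at least a constant times the third.

The function $\varphi$ is nondecreasing. Concavity of $\lg$ gives $\varphi(ch)\le c\,\varphi(h)$ for $c\ge1$.

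**Upper bound of Theorem 2.** Order the keys by decreasing probability of being the answer. Let $\rho(x)$ be the position of $\operatorname{pred}_Y(x)$ in this order. The key in position $\rho$ has probability at most $1/\rho$, so $\mathbb E\log\rho(X)\le H$.

For $h=1,\dots,\lfloor s/2\rfloor$, store the first $2^h$ keys using Fact 6(a) with space parameter $\lceil S^{3/4}\rceil$. The total space is $O(S)$. Level $h$ finds a candidate and verifies it. It succeeds whenever $h\ge\log\rho(x)$, and by (2) it takes time $O(\varphi(h))$.

By Lemma 7, the expected time spent on these levels is at most a constant times
$$
\mathbb E\,\varphi(1+\log\rho(X))\le\mathbb E\Big[1+\frac{1+\log\rho(X)}H\Big]\varphi(H)\le3\varphi(H).
$$
All levels fail with probability at most $H/\lfloor s/2\rfloor$. In that case we search the full set in time $O(T)$. ∎

### 3.3 Proof of Theorem 3(a)

For each frequent query we store a short hint instead of its answer. Storing prefix lengths as hints is an idea from [BBPV09].

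Put $d=\lfloor\log(Sw/n)\rfloor=\Theta(a)$, and let $L_i=\min\{\ell,s+id\}$ for $0\le i\le\lceil(\ell-s)/d\rceil$. We build one hash table for each $i$.

- Table $0$ contains all $s$-bit strings.
- For $i\ge1$, table $i$ contains all $L_i$-bit extensions of the $L_{i-1}$-bit prefixes of keys in $Y'$.

With each string $u$ we store $\operatorname{pred}_{Y'}(u0\cdots0)$. The number of entries is at most $S+wn'2^d=O(S)$.

Let $i(x)$ be the least $i$ such that $L_i$ is decisive for $x$. By minimality, the $L_{i(x)}$-bit prefix of $x$ is in table $i(x)$. By decisiveness, its entry is $\operatorname{pred}_{Y'}(x)$. So the hint $i(x)$ yields the answer in constant time. It has $O(v)$ bits, because $i(x)=O(1+\Lambda)$.

There are $m\le Sw/v$ queries with $p_x\ge v/(Sw)$. An ordinary minimal perfect hash function on them takes $O(m+w)$ bits and has constant evaluation time [HT01]. We use it to index a packed array of their hints. This takes $O(mv+w)=O(Sw)$ bits in total.

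On any query, we retrieve a hint, use it, and verify the result. If a step fails, we use Fact 6(a). No step fails on a frequent query. ∎

## 4. Hard distributions of small support

Fix a randomized query algorithm $A$ whose memory has $B\ge nw$ bits, and fix a probe budget $t$. For a set $Y$ and an **arbitrary** memory content $M\in\{0,1\}^B$, define
$$
g_Y(M,x)=\Pr[A\text{ with memory }M\text{ outputs }\operatorname{pred}_Y(x)\text{ within }t\text{ probes}].
$$
For a distribution $\mu$, write $g_Y(M,\mu)=\mathbb E_{x\sim\mu}\,g_Y(M,x)$.

The next proof combines a counting argument in the style of Occam's razor [BEHW87] with the minimax view of boosting [FS96].

**Lemma 9.** Let $m\ge1$, $b=\lceil B/m\rceil$ and $K=6\cdot2^{8(b+1)}$. Suppose that for every $Y$ and every sequence $x_1,\dots,x_m$, some $M$ satisfies
$$\sum_i g_Y(M,x_i)\ge m/8.$$
Then ordinary predecessor search has a scheme with deterministic preprocessing and $O(K\ell B/w)$ cells. Each query makes $t+O(1)$ rounds of at most $K$ parallel probes, and errs with probability at most $1/20$.

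*Proof.* Fix $Y$ and write $g=g_Y$. Put $\gamma=2^{-8(b+1)}$ and $z=1/\gamma-1$. Convexity gives $1+zy\ge(1+z)^y$ for $y\in[0,1]$. So for every sequence,
$$
\sum_M\prod_{i=1}^m\big(1+z\,g(M,x_i)\big)\ge(1+z)^{m/8}=2^{(b+1)m}.
$$
Let $\mu$ be any distribution on queries. Drawing the $x_i$ independently from $\mu$ and taking expectations gives
$$
\sum_M\big(1+z\,g(M,\mu)\big)^m\ge2^{(b+1)m}.
$$
The sum has at most $2^{bm}$ terms. Hence some $M$ has $1+z\,g(M,\mu)\ge2$, and so $g(M,\mu)\ge\gamma$.

This holds for every $\mu$. By the minimax theorem, there is a distribution $\pi$ on memory contents with $\mathbb E_{M\sim\pi}\,g(M,x)\ge\gamma$ for every $x$.

Draw $R=8\ell/\gamma$ contents independently from $\pi$. For fixed $x$, the Chernoff bound shows that the average of $g(\cdot,x)$ over them is below $\gamma/2$ with probability at most $e^{-R\gamma/8}=e^{-\ell}$. There are $2^\ell$ queries, so some list of $R$ contents has average at least $\gamma/2$ for every $x$.

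Store this list and the verification table. A query runs $K=6/\gamma$ independent copies of $A$ in parallel. Each copy uses a uniformly random member of the list and is stopped after $t$ probes. The outputs are then verified in parallel. All copies fail with probability at most $(1-\gamma/2)^K\le e^{-3}<1/20$. ∎

**Lemma 10.** For every constant $C$ there are constants $c,T_0>0$ with the following property. Suppose $A$ uses $CS$ cells and $T\ge T_0$. Take the probe budget $t=\lfloor cT\rfloor$. Then there are a set $Y$ and a distribution $\nu$ such that
$$
s\le H(\nu)\le3s\qquad\text{and}\qquad g_Y(M,\nu)\le1/7\ \text{ for every }M.
$$

*Proof.* Let $A^+$ have an extra memory area for a perfect hash table of $S$ query–answer pairs. It consults this table first and runs $A$ on a miss. Its memory has $B=O(Sw)$ bits. Give it a budget of $t$ plus the cost of one lookup, and put $m=B$.

Suppose $A^+$ satisfied the hypothesis of Lemma 9. Then $b=1$ and $K=O(1)$, so we would obtain a scheme with $O(S\ell)$ cells and cost $O(t+1)$. Multiplying the space by $O(\ell)$ changes $a$ by only a constant factor. For small $c$ and large $T_0$, this contradicts Fact 6(b) and (P1).

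Hence there are a set $Y$ and a sequence of $m$ queries, with empirical distribution $\nu^*$, on which $A^+$ succeeds with probability below $1/8$ whatever its memory contains.

Let $E$ consist of the $S$ most probable queries under $\nu^*$. Placing $E$ in the extra table shows that, for every $M$,
$$
\nu^*(E)+\sum_{x\notin E}\nu^*(x)\,g_Y(M,x)<1/8.
$$
Let $\nu$ be $\nu^*$ conditioned on the complement of $E$. That complement has probability above $7/8$, so $g_Y(M,\nu)\le1/7$.

Each $x\notin E$ has $\nu^*(x)\le\nu^*(E)/S<1/(8S)$. Thus $\nu(x)<1/(7S)$, and $H(\nu)\ge s$.

Finally, for large $T_0$, the first branch of (1) forces $w\le n\le S$ and forces $S$ to be large. So the support of $\nu$ has size at most $m=O(Sw)\le S^3$, and $H(\nu)\le3s$. ∎

## 5. The entropy lower bounds

### 5.1 Theorem 1

Put $h=\min\{H,s\}$ and $L=\lfloor\ell-H+h\rfloor$, so that $s\le L\le\ell$. By (P1), it suffices to prove a lower bound of $\Omega((h/s)T_L)$. Every query costs at least one, and $T_L=O(s)$. We may therefore assume $h\ge2$ and $T_L\ge T_0$.

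Let $A$ be the query algorithm of a scheme for entropy $H$. Define an algorithm $A'$ for $L$-bit queries as follows. With probability $1/2$ it appends $\ell-L$ zeros to the query, and otherwise it appends $\ell-L$ uniformly random bits. It then runs $A$ and keeps the first $L$ bits of the output.

Apply Lemma 10 to $A'$ with key length $L$, obtaining a set $Y_0$ and a distribution $\nu$. Let $Y=\{y0^{\ell-L}:y\in Y_0\}$. For every $L$-bit string $u$ and every suffix $z$,
$$\operatorname{pred}_Y(uz)=\operatorname{pred}_{Y_0}(u)\,0^{\ell-L}.$$

Let $\nu_0$ be $\nu$ extended by a zero suffix, and let $\nu_1$ be $\nu$ extended by a uniform suffix. Under either one, and for every memory content, $A$ is correct within $cT_L$ probes with probability at most $2/7$.

We now adjust the entropy. Let $\lambda=h/(6s)$, and let $D_0$ be the mixture of $\nu_0$, with weight $\lambda$, and a point mass. Then
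$$H(D_0)\le1+3s\lambda=1+h/2\le H.$$
On the other hand,
$$H(\nu_1)=H(\nu)+\ell-L\ge s+H-h\ge H.$$
By continuity, some mixture $D=(1-\theta)D_0+\theta\nu_1$ has entropy exactly $H$.

Run the scheme on $(Y,D)$. It answers every query correctly with probability at least $2/3$. So under either $\nu_0$ or $\nu_1$, it makes more than $cT_L$ probes with probability at least $2/3-2/7>1/3$. These two components have total weight $(1-\theta)\lambda+\theta\ge\lambda$ in $D$. The expected cost is therefore at least $\lambda cT_L/3=\Omega((h/s)T_L)$.

The bound $2/7$ holds for every memory content. So the argument applies whenever the memory is independent of the current query. This covers randomized preprocessing, and arbitrary rewriting between independent queries. ∎

### 5.2 Theorem 2

Output entropy never exceeds input entropy, and $H\le\log n\le s$. So Theorem 1 gives the lower bound $\Omega((H/s)T)$.

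For the term $\varphi(H)$, we may assume that it exceeds a large constant, and hence that $H\ge2$. Let $k=2^{\lfloor H/2\rfloor}$. By (2) and the growth properties of $\varphi$, we have $T(k,\ell,w,S)=\Theta(\varphi(H))$.

Apply Lemma 10 with $k$ in place of $n$. The resulting instance has at most $k$ keys, so its output entropy is at most $H$. On it, the scheme makes $\Omega(\varphi(H))$ probes with probability at least $2/3-1/7$.

The larger of the two lower bounds is at least half their sum. ∎

## 6. The threshold for constant time

When $m$ is much smaller than $Sw$, Lemma 9 produces many parallel probes. We handle them by passing to a communication game on a smaller instance.

The next lemma assembles three known techniques: batching queries to shorten addresses [PT09], a direct sum for information cost [BBCR10], and message compression [BR11, JPY12]. We include the proof because we need separate bounds for the two players.

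**Lemma 11.** Suppose predecessor search on $n$ keys of $\ell$ bits has a scheme with deterministic preprocessing, $S'\ge n$ cells, $r$ rounds of $K$ parallel probes, and error $1/20$. Let $k$ be a power of two with $kn_0\le n$.

Then the communication game for $n_0$ keys of $\ell-\log k$ bits has an $r$-round public-coin protocol with error at most $1/4$. Alice's messages have $O(r^2K\lg(S'/k))$ bits, and Bob's have $O(r^2Kw)$ bits.

*Proof.* By the minimax theorem, it suffices to achieve error $1/4$ under an arbitrary distribution $\mu$ on pairs $(x,Y)$.

*Batching.* Draw $k$ independent pairs $(X_j,Y_j)$ from $\mu$. Give Alice $\mathbf X=(X_j)$ and give Bob $\mathbf Y=(Y_j)$. Bob prefixes each key of $Y_j$ by $j$ and builds the structure on the union. Alice simulates all $k$ queries $(j,X_j)$ in parallel.

In each round, Alice names the set of at most $kK$ cells she needs, and Bob returns their contents. Naming the set takes
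$$\Big\lceil\log\tbinom{S'+kK}{kK}\Big\rceil=O(kK\lg(S'/k))$$
bits. In total Alice sends at most $k\alpha_0$ bits and Bob at most $k\beta_0$ bits, where $\alpha_0=O(rK\lg(S'/k))$ and $\beta_0=rKw$.

Fix the coins so that the error, averaged over $j$, is at most $1/20$. The transcript $\Pi$ then satisfies $I(\mathbf X;\Pi\mid\mathbf Y)\le k\alpha_0$ and $I(\mathbf Y;\Pi\mid\mathbf X)\le k\beta_0$.

*Embedding one instance.* The players place their input at a public uniformly random coordinate $J$. They publicly sample $X_{<J}$ and $Y_{>J}$. Write $W=(J,X_{<J},Y_{>J})$.

Alice privately samples $X_{>J}$ given $Y_{>J}$, and Bob privately samples $Y_{<J}$ given $X_{<J}$. They run the batched protocol. Alice's answer for coordinate $J$ is a function of $X_J$, $J$ and $\Pi$. It is wrong with probability at most $1/20$.

Given $(X_{<j},Y_{\ge j})$, the variable $X_j$ is independent of $Y_{<j}$. Therefore
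$$
I(X_J;\Pi\mid Y_J,W)=\frac1k\sum_jI(X_j;\Pi\mid X_{<j},Y_{\ge j})
\le\frac1k\sum_jI(X_j;\Pi\mid X_{<j},\mathbf Y)\le\alpha_0 .
$$
Symmetrically, $I(Y_J;\Pi\mid X_J,W)\le\beta_0$.

*Compressing each message.* Consider a message of Alice, taking values in a finite set $\mathcal Z$, and let $\Pi'$ be the transcript before it. Let $P$ be its law given $(X_J,W,\Pi')$, and let $Q$ be its law given $(Y_J,W,\Pi')$. Alice knows $P$ and Bob knows $Q$.

By the rectangle property of protocols, conditioning $P$ further on $Y_J$ does not change it. So $\mathbb E\,\mathrm{KL}(P\|Q)$ is one term in the chain-rule expansion of $I(X_J;\Pi\mid Y_J,W)$, and it is at most $\alpha_0$.

Put $\eta=1/(30r)$ and $\xi=(\alpha_0+1)/\eta$. Publicly draw independent uniform points $(u_i,z_i)\in\mathcal Z\times[0,1]$ for $i\ge1$. Alice takes the first index $i^*$ with $z_{i^*}<P(u_{i^*})$. Then $u_{i^*}\sim P$ and $\mathbb E\,i^*=|\mathcal Z|$. She sends a public random hash of $i^*$ with $\lceil\xi+2\log(1/\eta)\rceil$ bits.

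Bob looks for an index with that hash among the *candidates*, which are the indices $i\le|\mathcal Z|/\eta$ with $z_i<2^\xi Q(u_i)$. He recovers $u_{i^*}$ unless one of three events occurs.

1. $i^*>|\mathcal Z|/\eta$. By Markov's inequality, this has probability at most $\eta$.
2. $\log(P(u_{i^*})/Q(u_{i^*}))>\xi$. The negative part of this logarithm has mean at most $1$. So its positive part has mean at most $\alpha_0+1$, and the event has probability at most $\eta$.
3. Another candidate has the same hash. The expected number of candidates is at most $2^\xi/\eta$, so this has probability at most $\eta$.

Compress Bob's messages in the same way, using $\beta_0$. Until the first failure, the simulation agrees with an exact execution of the protocol. There are $2r$ messages, so the total error is at most $1/20+6r\eta=1/4$. The message lengths are $O(r(\alpha_0+1))$ and $O(r(\beta_0+1))$. ∎

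### Proof of Theorem 3(b)

We may assume $t\le v$ and $v\ge C_1b$ for a large constant $C_1$. Otherwise the claim is immediate, since $t\ge1$. In particular, $\Lambda$ is large.

Given $Y$ and $x_1,\dots,x_m$, run the scheme on the empirical distribution of the sequence. Each $x_i$ has probability at least $1/m$. By Markov's inequality, it is answered correctly within $2t$ probes with probability at least $2/3-1/2>1/8$. Averaging over the preprocessing gives a memory content that satisfies the hypothesis of Lemma 9.

We obtain a scheme with
$$r=O(t)=O(v),\qquad K=2^{O(b)}\le\Lambda^{1/4},\qquad S'=O(K\ell S).$$

Let $n_0=\min\{n,2^{\lceil av\rceil}\}$. Let $k$ be the largest power of two not exceeding $n/n_0$, and put $\ell_0=\ell-\log k$. Since $K,\ell\le w$, we have $\lg(S'/k)=O(a+\log n_0)=O(av)$.

Apply Lemma 11. Newman's theorem [New91] makes the coins private, at the price of error $1/3$ and $O(\log(n_0\ell_0))=O(av)$ extra bits in Alice's first message. Alice's messages then fit in
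$$\alpha=\lceil C_2v^3Ka\rceil$$
bits, where $C_2$ is a large constant independent of $C_1$. Bob's messages fit in $w^3$ bits.

We have $2^\alpha\ge n_0^2$, so Fact 6(c) gives $t=\Omega(T(n_0,\ell_0,w^3,2^\alpha))$. It remains to evaluate this expression.

The parameter playing the role of $a$ is $\Theta(\alpha)$. Also $a\Lambda\le\ell_0-\log n_0\le a\Lambda+1$ and $\log n_0\le av+1$. For large $C_1$, both $(\ell_0-\log n_0)/\alpha$ and $\ell_0/\alpha$ therefore lie in $[\Lambda^{1/2},\Lambda]$, and their logarithms are $\Theta(v)$. The four branches of (1) are bounded as follows.

1. The first is $\Omega(\min\{\lg n/\lg w,\ v\})$, because $a\ge\lg w$.
2. The second is $\Omega(v)$.
3. The third is $\Omega\big(v/(b+\lg v+\lg(a/\lg n))\big)$, because $\alpha/\lg n_0=O(v^3K(1+a/\lg n))$.
4. The fourth is $\Omega(v/\lg v)$.

Taking the minimum proves the claim. ∎

### Proof of Theorem 3(c)

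Sufficiency is part (a), after changing the space by a constant factor.

For necessity, suppose $p=o(v/(Sw))$ along a subsequence. Since $T\to\infty$, the first two branches of (1) give $\lg n/\lg w\to\infty$ and $v\to\infty$.

We also have $v/\lg(a/\lg n)\to\infty$. This is clear where $a\le\lg n$. Where $a>\lg n$, we have $\Lambda\le\ell/a\le\Lambda+1$, so the third branch of (1) is $O(v/\lg(a/\lg n))$, and that branch tends to infinity.

With $m=\lfloor1/p\rfloor$ we get $b=o(v)$. Part (b) now gives $t\to\infty$. ∎

## 7. Proofs of the corollaries

**Corollary 4(a).** Necessity is Theorem 1 at $H=s$. For sufficiency, use $(H/s)g(s)\le g(H)$ when $H\le s$. When $H>s$, use $\Phi(H)\le T$ and $g(s)\le g(H)$. The last assertion holds because $H\le\log U$, so the proposed bound is $O(1)$. ∎

**Corollary 4(b).** In linear space, $T=O(\sqrt{\lg n/\lg\lg n})$ [BF02]. So the upper bound follows from (a).

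For the lower bound, take $\ell=w=2^{\lceil\sqrt{\lg n\lg\lg n}\,\rceil}$ and $S=n^{O(1)}$. Then $a=O(\lg n)$. The first branch of (1) is $\Theta(\sqrt{\lg n/\lg\lg n})$. The other three are $\Omega(\lg w/\lg\lg w)$, which is of the same order. Apply Theorem 1 at $H=s=\Theta(\lg n)$. ∎

**Corollary 4(c).** If $\lg F=w^{\Omega(1)}$, then $T=O(\lg w)=O(\lg s)$, and (a) applies.

Otherwise $\lg F=w^{o(1)}$ along a subsequence. Take $S=n=2^s$ with $s=\lceil\max\{\lg F,\lg^2w\}\rceil$. The allowed space is then $O(n)$, and $\kappa=\lg w/\lg s$ tends to infinity.

Here $a=\Theta(\lg w)$ and $s\ge\lg^2w$, so the first three branches of (1) are $\Omega(\lg w)$. Since $\lg(s/a)=\Theta(\lg s)$, the fourth is $\Theta(\lg w/\lg\kappa)$. Thus
$$T=\Omega\big((\kappa/\lg\kappa)\lg s\big)=\omega(\lg s),$$
and (a) rules out time $O(\lg H)$. ∎

**Corollary 5.** We may assume $b\le\lg w$. Put $\ell=w$ and $n=\lfloor m/w\rfloor$, and let $S$ be the least power of two that is at least $bm/w$.

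Given $Y$ and $D$, pad the set of queries with $p_x\ge1/m$ to a set $Q$ of exactly $m$ queries. Store:

- an MMPHF for $Q$;
- an $m$-bit vector marking where the predecessor changes along the sorted order of $Q$, with one prefix count per word;
- the sorted list of the at most $n$ distinct predecessors of elements of $Q$;
- a verification table, and an ordinary predecessor structure as a fallback.

This uses $O(S)$ words and answers every query in $Q$ at cost $t+O(1)$. Here $a=\Theta(\lg w)=O(\lg n)$, $v=\Theta(\lg w)$ and $\lceil Sw/m\rceil=O(b)$. Theorem 3(b) gives the stated bound. ∎

## 8. Scope

Theorems 1 and 2 are tight in the worst case over the stated classes of distributions. They do not assert optimality for each individual distribution. Theorem 3(b) and Corollary 5 give the tight threshold for constant time, but I do not claim that their trade-offs are tight for superconstant time.
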